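\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\let\div\relax
\DeclareMathOperator{\div}{div}

\title[Mean field limits with Sobolev kernels]{The sharp range of the mean field limit for distribution dependent SDEs with Sobolev kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider particles driven by an arbitrary additive continuous noise, interacting through a kernel in $L^1_TW^{1,q}_x$ with bounded divergence, and started from a density in $L^p_x$. For i.i.d.\ data we prove convergence to the associated distribution dependent SDE, at rate $N^{-1/2}$ in probability, whenever $q\ge2$ and $1/p+1/q\le1$. Previously $q>d$ was required. Counterexamples in every dimension $d\ge2$ show that neither condition can be relaxed. In particular the mean field limit fails in part of the DiPerna--Lions range, even for bounded densities and divergence free kernels. We also find the exact range for inputs that are not independent.
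\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the distribution dependent SDE (DDSDE)
\begin{equation}\label{eq:ddsde}
X_t=\xi+\int_0^t(b_s*\mu_s)(X_s)\dd s+W_t,\qquad \mu_t=\cL(X_t),\quad t\in[0,T],
\end{equation}
and its approximation by the particle system
\begin{equation}\label{eq:ips}
X^{i,N}_t=\frac1N\sum_{j\ne i}\int_0^t b_s(X^{i,N}_s-X^{j,N}_s)\dd s+Y^i_t,\qquad i=1,\dots,N.
\end{equation}
Here $\xi\in\RR^d$ has density $\rho$ and $W$ is a continuous process independent of $\xi$. Nothing else is assumed on $W$, and $W=0$ is allowed. We speak of \emph{i.i.d.\ data} when the inputs are $Y^i=\xi^i+W^i$, with $(\xi^i,W^i)$ independent copies of $(\xi,W)$. One asks whether the empirical measure $L^N(X^{(N)})=\frac1N\sum_i\delta_{X^{i,N}}$ converges to $\cL(X)$.

For Lipschitz kernels this is classical \cite{Dob,Szn}, and an idea of Tanaka \cite{Tan} extends it to any continuous noise \cite{CDFM}. Galeati, Harang and Mayorcas \cite{GHM} treated pairs $(b,\rho)$ with
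\begin{equation}\label{eq:adm}
b\in L^1_TW^{1,q}_x,\qquad \div b\in L^1_TL^\infty_x,\qquad \rho\in L^p_x,
\end{equation}
which we call \emph{admissible}. Their Theorem~1.1 gives well-posedness and mean field convergence if $q>d$, $1/p+1/q<1$, and the inputs have bounded moments of all orders. The condition $q>d$ is not needed for the limit equation, which is well-posed among $L^p_x$ densities for $1/p+1/q\le1$; see \cite{CCS} for $W=0$. This is the range of the DiPerna--Lions theory \cite{DL}, and it is natural to ask whether the mean field limit holds in all of it.

Existing results for rougher kernels use additional information. The works \cite{Hau,CCH,HS,Ser} concern kernels with a point singularity; see also \cite{NS}. The work \cite{GLM} uses the regularising effect of fractional Brownian motion. The entropy method \cite{JW} and the duality method of Bresch, Duerinckx and Jabin \cite{BDJ} need no derivative of $b$ other than its divergence, and the latter covers square integrable kernels. Both are set up for Brownian or zero noise and differentiate the limit density: \cite{BDJ} requires $\nabla\sqrt\mu\in L^1_TL^2_x$ and, without noise, $\nabla\mu\in L^1_TL^\infty_x$. To our knowledge no result covers the class \eqref{eq:adm} for any $q\le d$.

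We determine the exact range. A solution to \eqref{eq:ddsde} is an \emph{$L^p$-solution} if $\sup_t\|\mu_t\|_{L^p_x}<\infty$. For $q\le d$ the kernel may be unbounded, so \eqref{eq:ips} also needs a notion of solution. With $M$ the maximal operator, we call a solution \emph{regular} if
\[
\int_0^T MDb_t(X^{i,N}_t-X^{j,N}_t)\dd t<\infty\qquad\text{for all }i\neq j .
\]
Regular solutions are unique, and trajectories of the DiPerna--Lions flow are regular (Remark~\ref{rem:flow}).

\begin{thm}\label{thm:main}
Let $(b,\rho)$ be admissible with
\[
2\le q<\infty,\qquad \frac1p+\frac1q\le1 .
\]
Then \eqref{eq:ddsde} has a unique $L^p$-solution $X$. Take i.i.d.\ data and let $\bar X^i$ be the copy of $X$ driven by $Y^i$. There is a constant $C$ such that for all $R>0$
\begin{equation}\label{eq:rate}
\liminf_{N\to\infty}\PP\Big(\eqref{eq:ips}\text{ has a regular solution and }\frac1N\sum_{i=1}^N\|X^{i,N}-\bar X^i\|_{C_T}^2\le\frac RN\Big)\ge1-\frac CR .
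\end{equation}
In particular $L^N(X^{(N)})\rightharpoonup\cL(X)$ in probability.
\end{thm}

No moments are required. The bound on $\div b$ serves only to construct $X$; without it, \eqref{eq:rate} holds on any interval on which an $L^p$-solution exists. For a singularity $|x|^{-\alpha}$, the condition $q\ge2$ corresponds to the threshold $\alpha<d/2-1$ of \cite{Hau,CCH}. Here the singularities of $b$ may be dense and $\rho$ may be unbounded.

For general inputs, we add the endpoint to \cite[Theorem 1.1]{GHM} and remove the moment assumptions.

\begin{thm}\label{thm:general}
Let $(b,\rho)$ be admissible with $d<q<\infty$ and $1/p+1/q\le1$. Then \eqref{eq:ddsde} has a unique solution $X$, and it is an $L^p$-solution. If $L^N(Y^{(N)})\rightharpoonup\cL(\xi+W)$ a.s., then any solutions to \eqref{eq:ips} satisfy $L^N(X^{(N)})\rightharpoonup\cL(X)$ a.s.
\end{thm}

Both ranges are optimal.

\begin{thm}\label{thm:sharp}
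Let $d\ge2$, $p\in[1,\infty]$, $q\in[1,\infty)$ and $W=0$. Each statement below holds for some admissible pair in which $b$ is smooth and divergence free, $\rho$ has finite moments of all orders, and \eqref{eq:ips} is classically well-posed.
\begin{enumerate}[label=\roman*.]
\item If $q<2$, then $\rho\le1$ and there are $c>0$ and $N_k\to\infty$ such that, for i.i.d.\ data,
\[
\PP\big(\,|X^{i,N_k}_T|\ge k\text{ for at least half of the indices }i\,\big)\ge c\quad\text{for all large }k.
\]
\item If $1/p+1/q>1$, then \eqref{eq:ddsde} has infinitely many $L^p$-solutions, and for i.i.d.\ data $L^N(X^{(N)}_T)$ has no deterministic limit in probability.
\item If $q\le d$, then $\rho\le 1$, $X\equiv\xi$ solves \eqref{eq:ddsde}, and there are deterministic inputs with $L^N(Y^{(N)})\rightharpoonup\cL(\xi)$, with all moments bounded, such that $L^N(X^{(N)})\not\rightharpoonup\cL(X)$.
\end{enumerate}
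\end{thm}

Thus, for $d\ge2$, the mean field limit holds for all admissible pairs and i.i.d.\ data if and only if $q\ge2$ and $1/p+1/q\le1$. It holds for all approximating inputs if and only if $q>d$ and $1/p+1/q\le1$. Two questions remain open: whether the convergence in Theorem~\ref{thm:main} is almost sure when $q\le d$, and what the range is for autonomous kernels, since our counterexamples depend on time.

Let us explain the proofs. For $q\le d$, maximal function estimates as in \cite{CDL} must be evaluated along the particle system, whose marginals obey no a priori bound uniform in $N$. We obtain such bounds from stability itself. Up to a stopping time, the positions of $O(\log N)$ particles relative to a further one depend in a bi-Lipschitz way on their initial values. This controls the marginals, which in turn show that the stopping time equals $T$ with high probability. Stopped comparisons with independent copies appear in \cite{BP} for truncated kernels.

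The exponent $2$ comes from counting pairs. Among $N^2$ pairs, one may have its relative position in a given cube of volume $N^{-2}$. A kernel with gradient $N$ on that cube has an effect of order one on this pair, and its norm is of order $N^{1-2/q}$. For $q<2$ we make this single pair displace most of the other particles, in the manner of Maxwell's demon. Moving small sets at small Sobolev cost is a familiar device for the linear continuity equation, see e.g.\ \cite{BCK}. Nonuniqueness for DDSDEs with locally Lipschitz drift goes back to \cite{Sch}.

Section~\ref{sec:wp} treats the limit equation and Theorem~\ref{thm:general}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:mfl} and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. Appendix~\ref{app} collects three analytic lemmas.

\subsection{Notation and conventions}
We write $C_T=C([0,T];\RR^d)$, $L^1_TE=L^1(0,T;E)$ and $\|\cdot\|_p=\|\cdot\|_{L^p_x}$. The conjugate exponent of $q$ is $q'$, and $\rightharpoonup$ is weak convergence of measures. A probability density in $L^p_x$ lies in $L^{q'}_x$ if $p\ge q'$, so in all estimates of Sections~\ref{sec:wp} and~\ref{sec:mfl} we take $p=q'$.

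We use the precise representative of $b_t$, that is, the limit of its averages over small balls where this exists, and $0$ elsewhere. For $q>1$ set
\[
g_t(x)=c_d\big(MDb_t(x)+MDb_t(-x)\big)\in[0,\infty].
\]
Then $g_t$ is even and lower semicontinuous, $g\in L^1_TL^q_x$, and by Lemma~\ref{lem:haj}
\begin{equation}\label{eq:haj}
|b_t(x)-b_t(y)|\le|x-y|\,\big(g_t(x)+g_t(y)\big)\qquad\text{for all }x,y\in\RR^d.
\end{equation}
In \cite{GHM} the sum in \eqref{eq:ips} includes $j=i$. For $q>d$ this only translates all particles by $\frac1N\int_0^tb_s(0)\dd s$.

\section{Well-posedness and stability}\label{sec:wp}

\begin{prop}\label{prop:wp}
Let $1<q<\infty$, $1/p+1/q\le1$ and $b\in L^1_TW^{1,q}_x$. Then \eqref{eq:ddsde} has at most one $L^p$-solution, and it has the form $X=\Phi(\xi+W)$ with $\Phi:C_T\to C_T$ continuous. It exists if $(b,\rho)$ is admissible.
\end{prop}

\begin{proof}
By \cite[Proposition 4.4]{GHM}, an $L^p$-solution exists if $b\in L^1_TL^q_x$, $\div b\in L^1_TL^\infty_x$, $\rho\in L^p_x$ and $1/p+1/(2q)\le1$. For any $L^p$-solution, H\"older's inequality gives $b*\mu\in L^1_TW^{1,\infty}_x$, so $X$ is a continuous function of the input.

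Two $L^p$-solutions $X,X'$ can therefore be realised with the same input, and then $\Delta=X-X'$ is bounded. Let a tilde denote an independent copy. By \eqref{eq:haj} and the evenness of $g_t$,
\begin{align*}
\EE|\dot\Delta_t|&\le\EE\big[\big(g_t(X_t-\tilde X_t)+g_t(X'_t-\tilde X'_t)\big)(|\Delta_t|+|\tilde\Delta_t|)\big]\\
&\le2\|g_t\|_q(\|\mu_t\|_p+\|\mu'_t\|_p)\,\EE|\Delta_t|.
\end{align*}
Gr\"onwall's lemma gives $\Delta=0$.
\end{proof}

Let $\mathsf d$ be the Wasserstein distance on $C_T$ for the cost $1\wedge\|x-y\|_{C_T}$. It metrises weak convergence. The next result refines \cite[Proposition 4.7]{GHM}.

\begin{prop}\label{prop:stab}
Assume in addition $q>d$, and let $X$ be an $L^p$-solution. There is $C$ such that any solution $X'$ to \eqref{eq:ddsde}, with any continuous input $Y'$ in place of $\xi+W$, satisfies
\[
\mathsf d(\cL(X),\cL(X'))\le C\,\mathsf d(\cL(\xi+W),\cL(Y')).
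\]
\end{prop}

\begin{proof}
Let $\gamma_t$ be the function associated with $b_t$ by Lemma~\ref{lem:haj}.ii, and put $G_t(x)=\gamma_t(x)+\gamma_t(-x)+2\|b_t\|_\infty$. Then $|b_t(x)-b_t(y)|\le G_t(x)(1\wedge|x-y|)$, and $t\mapsto\|G_t*\mu_t\|_\infty$ is integrable.

After enlarging the probability space, couple $Y\sim\xi+W$ optimally with $Y'$, and set $X=\Phi(Y)$ and $\delta_t=1\wedge\sup_{s\le t}|X_s-X'_s|$. With an independent copy as before,
\begin{align*}
\EE\delta_t&\le\EE[1\wedge\|Y-Y'\|_{C_T}]+\int_0^t\EE\big[G_s(X_s-\tilde X_s)(\delta_s+\tilde\delta_s)\big]\dd s\\
&\le\EE[1\wedge\|Y-Y'\|_{C_T}]+2\int_0^t\|G_s*\mu_s\|_\infty\,\EE\delta_s\dd s.
\end{align*}
We conclude by Gr\"onwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Existence is Proposition~\ref{prop:wp}, and the last proof with $Y'=Y$ gives uniqueness. For convergence we follow Tanaka \cite{Tan,CDFM,GHM}. For fixed $\omega$, the map $i\mapsto X^{i,N}(\omega)$ solves the DDSDE on $\{1,\dots,N\}$ with the uniform measure, with input $Y^i(\omega)-\frac1N\int_0^\cdot b_s(0)\dd s$. Now apply Proposition~\ref{prop:stab}.
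\end{proof}

\section{Mean field convergence}\label{sec:mfl}

In this section $q\ge2$ and $p=q'$. For an even Borel function $f\ge0$ and $x=(x^1,\dots,x^N)\in(\RR^d)^N$, define
\[
\Lambda(f,x)=\max_i\frac1N\sum_{j\ne i}f(x^i-x^j).
\]

\subsection{An abstract criterion}

\begin{prop}\label{prop:max}
Let $\xi^{(N)}=(\xi^1,\dots,\xi^N)$ be i.i.d.\ with density $\rho\in L^p_x$. Let $S\subset(\RR^d)^N$ and $F:S\to(\RR^d)^N$ be Borel, and let $c\in(0,1]$. Suppose that
\begin{equation}\label{eq:colip}
\max_{j\in J}\big|(F^i-F^j)(x)-(F^i-F^j)(\tilde x)\big|\ge c\max_{j\in J}|x^j-\tilde x^j|
\end{equation}
whenever $1\le|J|\le2+\log_2N$, $i\notin J$, and $x,\tilde x\in S$ agree outside $J$. Then, with $B=\max(1,c^{-d/q}\|\rho\|_p)$,
\[
\EE\big[\one_S(\xi^{(N)})\,\Lambda(f,F(\xi^{(N)}))\big]\le25B^3\|f\|_q .
\]
\end{prop}

\begin{proof}
Normalise $\|f\|_q=1$ and write $f_{ij}=f(F^i-F^j)$.

\emph{Step 1.} We show that for distinct $i,j_0,\dots,j_k$ with $0\le k\le1+\log_2N$,
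\begin{equation}\label{eq:mom}
\EE\big[\one_S\,f_{ij_0}^2f_{ij_1}\cdots f_{ij_k}\big]\le B^{k+2}.
\end{equation}
Put $J=\{j_0,\dots,j_k\}$ and $\rho_j=\rho(x^j)$, and freeze the variables outside $J\cup\{i\}$. We must integrate $u_1u_2u_3$ over the corresponding section of $S$, where
\[
u_1=\rho_i^{p/q}\prod_{j\in J}f_{ij},\qquad u_2=f_{ij_0}\prod_{j\in J}\rho_j^{p/q},\qquad u_3=\Big(\rho_i\prod_{j\in J}\rho_j\Big)^{1-p/q}.
\]
Integrate $u_1^q$ first in $(x^j)_{j\in J}$, and $u_2^q$ first in $x^i$. By Lemma~\ref{lem:vol} and \eqref{eq:colip}, applied to the pairs $(J,i)$ and $(\{i\},j_0)$ respectively,
\[
\int u_1^q\le c^{-d(k+1)}\|\rho\|_p^p,\qquad\int u_2^q\le c^{-d}\|\rho\|_p^{p(k+1)}.
\]
Let $1/s=1-2/q\ge0$. Then $1-p/q=p/s$, so $\|u_3\|_{L^s}\le\|\rho\|_p^{p(k+2)/s}$. H\"older's inequality and $1/q+1/s=1/p$ give \eqref{eq:mom}.

\emph{Step 2.} Let $a\ge1$ and let $z_j\ge0$ be at most $N$ numbers. We claim that
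\begin{equation}\label{eq:comb}
\sum_jz_j\le a+1+a\sum_{0\le k\le1+\log_2N}\Big(\frac4a\Big)^k\sum_{j_0,\dots,j_k\text{ distinct}}z_{j_0}^2z_{j_1}\cdots z_{j_k}.
\end{equation}
The term $k=0$ dominates the sum of those $z_j$ that exceed $1$. Discard these and let $\sigma$ be the sum of the rest. We may assume $\sigma>a+1$. The largest remaining number $z_{j_0}$ lies in $(1/N,1]$, so $2^{-k}<z_{j_0}\le2^{1-k}$ for some $1\le k\le1+\log_2N$. Any $k$ of the numbers add up to at most $k2^{1-k}\le1$. Summing successively over $j_k,\dots,j_1$, distinct and different from $j_0$, we get
\[
\sum z_{j_1}\cdots z_{j_k}\ge(\sigma-1)^k\ge a^{k-1}(\sigma-1).
\]
Since $4^kz_{j_0}^2\ge1$, this proves \eqref{eq:comb}.

\emph{Step 3.} Apply \eqref{eq:comb} for each $i$ with $z_j=f_{ij}/N$ and $a=8B$. Bound the maximum over $i$ of the last term by the sum over $i$. There are at most $N^{k+2}$ tuples $(i,j_0,\dots,j_k)$, each with the factor $N^{-k-2}$. So \eqref{eq:mom} bounds the expectation by $8B+1+8B^3\sum_k2^{-k}\le25B^3$.
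\end{proof}

\subsection{Application to Sobolev kernels}

Let $X$ be an $L^p$-solution and $\Gamma=\sup_t\|\mu_t\|_p$. From now on $\div b$ plays no role. Set
\[
K=\Gamma\|g\|_{L^1_TL^q_x}+3,\qquad\eta=\tfrac18e^{-12K}.
\]
Let $b^n,g^n$ be the convolutions of $b,g$ with a standard even mollifier supported in $B(0,1/n)$, and put $b^\infty=b$, $g^\infty=g$. Averaging \eqref{eq:haj} shows that it also holds for $(b^n,g^n)$, and that
\begin{equation}\label{eq:haj2}
|b^n_t(x)-b^l_t(y)|\le\big(|x-y|+\tfrac1n+\tfrac1l\big)\big(g^n_t(x)+g^l_t(y)\big),\qquad n,l\in\NN\cup\{\infty\}.
\end{equation}
For finite $n$, let $Z^n=(Z^{n,i})_{i\le N}$ be the unique solution to \eqref{eq:ips} with the Lipschitz kernel $b^n$. We write $\bar X=(\bar X^i)_{i\le N}$ and $|y|_2^2=\frac1N\sum_i|y^i|^2$.

Fix $m\in\NN$. For $n\ge m$ put $G=g^m$ and $h=|g^n-g^m|$. Then $g^n\le G+h$ and $G\in L^1_TC^1_b$, while
\[
\delta_m:=\sup_{m\le n\le\infty}\|g^n-g^m\|_{L^1_TL^q_x}\to0\qquad\text{as }m\to\infty.
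\]
Define
\[
\tau=\sup\Big\{t\le T:\int_0^t\Lambda(G_s,Z^n_s)\dd s\le K-1,\ \int_0^t\Lambda(h_s,Z^n_s)\dd s\le\eta\Big\}.
\]
Both integrals are continuous in $t$, and $\int_0^\tau\Lambda(g^n_s,Z^n_s)\dd s\le K$.

\begin{lem}\label{lem:flow}
There is $C_1$, independent of $m,n,N$, such that for $N\ge N_0(m)$ and $m\le n<\infty$,
\[
\EE\int_0^\tau\Lambda(h_t,Z^n_t)\dd t\le C_1\delta_m.
\]
\end{lem}

\begin{proof}
Choose $N_0$ so that $(2+\log_2N)\|G\|_{L^1_TL^\infty_x}\le\eta N$ for $N\ge N_0$. Fix $t$ and the noises $W^1,\dots,W^N$. Let $F$ map $\xi^{(N)}$ to $Z^n_t$, and let $S=\{\tau\ge t\}$. It suffices to check \eqref{eq:colip} with $c=e^{-4K}/2$. Indeed, we can then apply Proposition~\ref{prop:max} to $h_t$ and integrate over the noises and over $t$.

Let $Z,\tilde Z$ start from distinct $x,\tilde x\in S$ that agree outside $J$. The noise cancels in $\Delta=Z-\tilde Z$, and
\[
|\dot\Delta^i|\le\sum_{j\ne i}a_{ij}(|\Delta^i|+|\Delta^j|),\qquad a_{ij}=\frac{g^n(Z^i-Z^j)+g^n(\tilde Z^i-\tilde Z^j)}N.
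\]
Put $a_{ii}=0$, $\lambda=\max_i\sum_ja_{ij}$ and $\lambda_J=\max_i\sum_{j\in J}a_{ij}$. Then
\[
\int_0^t\lambda\dd s\le2K,\qquad\int_0^t\lambda_J\dd s\le2\eta+\frac{2|J|}N\|G\|_{L^1_TL^\infty_x}\le4\eta.
\]
The functions $U=\max_i|\Delta^i|$ and $V=\max_{i\notin J}|\Delta^i|$ satisfy
\[
|\dot U|\le2\lambda U,\qquad\dot V\le2\lambda V+\lambda_JU,\qquad V_0=0.
\]
Hence $e^{-4K}U_0\le U_s\le e^{4K}U_0$ on $[0,t]$, and $V_t\le4\eta e^{8K}U_0=cU_0<U_t$. So the maximum defining $U_t$ is attained in $J$. For $i\notin J$ we obtain $\max_{j\in J}|\Delta^i_t-\Delta^j_t|\ge U_t-V_t\ge cU_0$.
\end{proof}

\begin{prop}\label{prop:approx}
For $R>0$ let $\Omega_{N,n}$ be the event that
\[
\int_0^T\Lambda(g^n_t,Z^n_t)\dd t\le K\quad\text{and}\quad\frac1N\sum_i\|Z^{n,i}-\bar X^i\|_{C_T}^2\le\frac{e^{8K}(R+1)^2}N.
\]
Then $\liminf_{N}\inf_{N\le n<\infty}\PP(\Omega_{N,n})\ge1-\Gamma^2\|b\|_{L^1_TL^q_x}^2/R^2$.
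\end{prop}

\begin{proof}
Let $e^i_t=\frac1N\sum_{j\ne i}b_t(\bar X^i_t-\bar X^j_t)-(b_t*\mu_t)(\bar X^i_t)$. Consider the four conditions
\begin{alignat*}{2}
&\text{(a)}\ \int_0^T\|G_t*L^N(\bar X_t)\|_\infty\dd t\le K-2,\qquad&&\text{(b)}\ \int_0^T\Lambda(|g_t-G_t|,\bar X_t)\dd t\le1,\\
&\text{(c)}\ \int_0^\tau\Lambda(h_t,Z^n_t)\dd t<\eta,&&\text{(d)}\ \int_0^T|e_t|_2\dd t\le\frac R{\sqrt N}.
\end{alignat*}
For a.e.\ $t$ the translates of $G_t$ are uniformly bounded and Lipschitz. So the law of large numbers gives $G_t*L^N(\bar X_t)\to G_t*\mu_t$ uniformly, a.s. Since $\|G_t*\mu_t\|_\infty\le\Gamma\|g_t\|_q$, dominated convergence shows that (a) fails with probability $o(1)$ as $N\to\infty$.

Proposition~\ref{prop:max}, with $F$ the identity and density $\mu_t$, shows that (b) fails with probability $O(\delta_m)$. The same holds for (c) by Lemma~\ref{lem:flow}. Conditioning on $\bar X^i_t$ and using Young's inequality with $2/q+2/p=2$,
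\[
\EE|e^i_t|^2\le\frac1N\EE|b_t(\bar X^1_t-\bar X^2_t)|^2\le\frac{\Gamma^2\|b_t\|_q^2}N.
\]
By the inequalities of Minkowski and Chebyshev, (d) fails with probability at most $\Gamma^2\|b\|^2_{L^1_TL^q_x}/R^2$.

Assume (a)--(d) and put $D^i_t=\sup_{s\le t}|Z^{n,i}_s-\bar X^i_s|$. By \eqref{eq:haj2},
\[
D^i_t\le\int_0^t\Big(\sum_{j\ne i}a_{ij}\big(D^i+D^j+\tfrac1n\big)+|e^i|\Big)\dd s,\qquad a_{ij}=\frac{g^n(Z^{n,i}-Z^{n,j})+g(\bar X^i-\bar X^j)}N.
\]
The matrix $(a_{ij})_{i\neq j}$ is symmetric and nonnegative. Its row sums, and hence its operator norm, are at most $\lambda=\Lambda(g^n,Z^n)+\Lambda(g,\bar X)$. By (a) and (b), $\int_0^\tau\lambda\dd s\le2K$. For $n\ge N\ge4K^2$, Gr\"onwall's lemma yields
\[
|D_\tau|_2\le e^{4K}\Big(\frac{2K}n+\frac R{\sqrt N}\Big)\le\frac{e^{4K}(R+1)}{\sqrt N}.
\]
Consequently, for $N$ large depending on $m$ and $R$,
\[
\int_0^\tau\Lambda(G_t,Z^n_t)\dd t\le K-2+\|DG\|_{L^1_TL^\infty_x}|D_\tau|_2<K-1.
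\]
Together with (c) this forces $\tau=T$, so $\Omega_{N,n}$ occurs. Let $N\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Well-posedness of \eqref{eq:ddsde} is Proposition~\ref{prop:wp}. Fix $N$ and work on $\limsup_n\Omega_{N,n}$, which has probability at least $\inf_{n\ge N}\PP(\Omega_{N,n})$. Let $n,l$ run through the indices for which the event occurs. By \eqref{eq:haj2}, $U=\max_i|Z^{n,i}-Z^{l,i}|$ satisfies
\begin{equation}\label{eq:cauchy}
\dot U\le\big(\Lambda(g^n,Z^n)+\Lambda(g^l,Z^l)\big)\big(2U+\tfrac1n+\tfrac1l\big),\qquad U_0=0.
\end{equation}
So $Z^n$ converges uniformly along this subsequence, to some $Z$.

Since $g_t$ is lower semicontinuous, $\liminf_ng^n_t(x_n)\ge g_t(x)$ whenever $x_n\to x$. Fatou's lemma gives $\int_0^T\Lambda(g_t,Z_t)\dd t\le K$. Now \eqref{eq:haj2} with $l=\infty$ shows that the drifts converge in $L^1(0,T)$. Hence $Z$ is a regular solution, and it inherits the second bound in $\Omega_{N,n}$. It is the only regular solution, by \eqref{eq:cauchy} with $n=l=\infty$.

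Proposition~\ref{prop:approx} now gives \eqref{eq:rate} after renaming $R$. The last assertion follows because $L^N(\bar X)\rightharpoonup\cL(X)$ a.s.
\end{proof}

\begin{rem}\label{rem:flow}
For admissible $b$ and fixed noises, subtracting the noise turns \eqref{eq:ips} into an ODE in $\RR^{dN}$ with a Sobolev field of bounded divergence. It has a maximal regular flow in the sense of \cite{ACF}. This flow has locally bounded compression and $g$ is locally integrable, so almost every trajectory is regular before its explosion time. By uniqueness, Theorem~\ref{thm:main} applies to this flow.
\end{rem}

\section{Sharpness of the assumptions}\label{sec:sharp}

In this section $d\ge2$, $W=0$ and $Q_s=[-s,s]^d$. A \emph{gate} is a smooth, compactly supported, divergence free kernel $K_t$, $t\in[0,1]$. Its \emph{cost} is $\int_0^1\|K_t\|_{W^{1,q}_x}\dd t$. The gate $K^{-1}:=-K_{1-t}$ undoes $K$. By a time change, a finite sequence of gates fits smoothly into any time interval, with the same total cost and the same final configuration. All costs below are computed with Lemma~\ref{lem:cut}, except in Section~\ref{sec:general}.

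Each of our kernels consists of gates of summable cost, run in the intervals $I_k=[2^{-k}T,2^{1-k}T]$, $k\ge1$. Note that $I_{k+1}$ comes before $I_k$. The supports of the gates in $I_k$ leave every bounded set as $k\to\infty$. So $b$ is smooth, and any solution to \eqref{eq:ips} is constant for a short time and solves a Lipschitz ODE afterwards. It is therefore global and unique.

The particles are grouped into \emph{clouds} near distant centres $z_\alpha$. For $x$ in cloud $\alpha$ and $y$ in cloud $\beta$, the \emph{offset} is $u=x-y-(z_\alpha-z_\beta)$. We choose the differences $z_\alpha-z_\beta$, $\alpha\ne\beta$, far from each other and from $0$. A gate supported near $z_\alpha-z_\beta$ then makes $\beta$ act on $\alpha$ and does nothing else. We call it a gate $\alpha\leftarrow\beta$ and write it as a function of $u$.

\subsection{The case \texorpdfstring{$q\le d$}{q<=d}}\label{sec:general}

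\begin{proof}[Proof of Theorem~\ref{thm:sharp}.iii]
Let $\Psi(x)=x_2\chi(\log|x|/\log\eps)$, with $\chi$ smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The field $V=\partial_2\Psi\,e_1-\partial_1\Psi\,e_2$ is divergence free, equals $e_1$ near $0$, and is supported in $B(0,\eps)$. Moreover $|DV|\le C|x|^{-1}|\log\eps|^{-1}\one_{\eps^2\le|x|\le\eps}$, so $\|V\|_{W^{1,q}}\to0$ as $\eps\to0$.

Let $\rho=\one_{[0,1]^d}$ and let $(y^i)$ be equidistributed in the cube, with distinct second coordinates. For $N_k=2^{k^2}$, replace $y^{N_k}$ by $z_k=10\cdot3^ke_2$. The inputs $Y^i\equiv y^i$ have the required properties. In $I_k$ run, for each $i<N_k$ with $y^i$ in the cube, the gate $N_kV(\,\cdot-y^i+z_k-te_1)$. Take $\eps$ smaller than the gaps between the relevant second coordinates, and so small that the total cost is at most $2^{-k}$.

These gates only make particle $N_k$ act on the cube, so $X\equiv\xi$ solves \eqref{eq:ddsde}. In the system of size $N_k$ nothing moves before $I_k$. During $I_k$, all but $k$ particles are translated by $e_1$. Hence $L^{N_k}(X^{(N_k)})\not\rightharpoonup\cL(X)$.
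\end{proof}

\subsection{The case \texorpdfstring{$1/p+1/q>1$}{1/p+1/q>1}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}.ii]
Choose $d/p'<\theta<d/q$. Let $r_k=2^{-k}$, $z_k=100(ke_1+k^2e_2)$ and $m_k=cr_k^\theta$, with $\sum_{k\ge1}m_k=1$. Let $\rho$ spread the mass $m_k$ uniformly over $B(z_k,r_k)$. Then $\rho\in L^p_x$ and all its moments are finite.

Put $f_k=e_1$ for odd $k$ and $f_k=e_2$ for even $k$. In $I_k$ run a gate $k\leftarrow k+1$ supported in $Q_{20r_k}$ and equal to
\[
-2m_{k+1}^{-1}\langle u,f_{k+1}\rangle f_k\qquad\text{on }Q_{10r_k}.
\]
Its cost is at most $Cr_k^{d/q-\theta}$, which is summable.

Fix $\delta\in[-1,1]$. Let the point $z_k+y$ of the $k$-th ball rest outside $I_k$, and move during $I_k$ by $(\delta r_k-2\langle y,f_{k+1}\rangle)f_k$. At the start of $I_k$ the barycentre of cloud $k+1$ is then $z_{k+1}+\delta r_{k+1}f_{k+1}$, which produces exactly this motion. So we have a solution for every $\delta$. All of them satisfy $\|\mu_t\|_p=\|\rho\|_p$, since each ball is only sheared and translated.

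For i.i.d.\ data, let $\pi_kNm_k$ be the number of particles in cloud $k$ and $z_k+\bar y_k$ their initial barycentre. Fix a large $A$. For large $l$ take $N=\lceil A/m_l\rceil$ and $\eps_k=(Nm_k)^{-1/4}$, so that $\sum_{k\le l}\eps_k\le CA^{-1/4}$. The clouds $k>l$ are empty with probability at least $e^{-CA}$. Given this, Chebyshev's inequality shows that with probability at least $1/2$,
\[
|\pi_k-1|\le\eps_k\quad(k\le l),\qquad|\bar y_k|\le\eps_kr_k\quad(k<l).
\]
Given all this, for either sign, $\pm\langle\bar y_l,f_l\rangle\ge r_l/4$ with probability at least $c(A)>0$.

On this event, let $\delta_kr_k$ be the final mean of $\langle x-z_k,f_k\rangle$ over cloud $k$. Then $\pm\delta_l\in[1/4,1]$ and
\[
\delta_k=\pi_{k+1}\delta_{k+1}+r_k^{-1}\langle\bar y_k,f_k-2\pi_{k+1}f_{k+1}\rangle.
\]
By downward induction, if $A$ is large, cloud $k$ stays within $6r_k$ of $z_k$, which justifies the formula, and $\pm\delta_k\in[1/8,2]$. Thus $\delta_1\ge1/8$ and $\delta_1\le-1/8$ both have probability bounded below along a sequence $N\to\infty$. This excludes a deterministic limit.
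\end{proof}

\subsection{The case \texorpdfstring{$q<2$}{q<2}}

Here $z_\alpha=100\cdot2^\alpha e_2$ for $\alpha\ge0$, and cloud $\alpha$ starts in the cube $z_\alpha+[0,1]^d$. In the next proposition all gates are supported in $\{|u_2|\le20\}$, and second coordinates change by at most $1$. So the clouds remain distinguishable even after long moves along $e_1$. Cloud $0$ is called $E$. Put $\kappa=(2-q)/4$.

\begin{prop}\label{prop:demon}
There are $c_0>0$ and $J\in\NN$, depending only on $d$ and $q$, with the following property. Fix $v\ge100$ and $2+2J$ cubes other than that of $E$. For all large $N$ there are
\begin{itemize}
\item densities on these cubes, each of mass $m=N^{-\kappa}$ and bounded by $1$,
\item a finite sequence of gates, each involving one of these clouds, of total cost $o(1)$ as $N\to\infty$,
\end{itemize}
such that the following holds. Suppose $\rho$ agrees with these densities on their cubes, is constant on the cube of $E$, and is carried by $\bigcup_\alpha(z_\alpha+[0,1]^d)$. Then for $N$ i.i.d.\ particles, with probability at least $c_0$, the gates translate every particle of $E$ by $ve_1$.
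\end{prop}

\begin{proof}
Two of the clouds, $A$ and $B$, are uniform on their cubes. The others are specified in Step~4. Steps 1--4 bring the offset of one pair in $B\times A$ very close to a lattice point. Steps 5 and 6 use this pair to carry $E$.

Define $r$ by $(Nm)^2r^d=c_0$, and let $\eta=(\log N)^{-2}$. Let $\varphi$ be smooth and $1$-periodic, with $|\varphi|\le1$, $|\varphi'|\le C/\eta$ and $\varphi(t)=t$ for $|t|\le\frac12-\eta$. Put $\varphi_s=s\varphi(\cdot/s)$.

A \emph{strong shear} is a gate $B\leftarrow A$ supported in $Q_{3r}$ and equal to $N\theta\varphi_s(u_l)e_k$ on $Q_{2r}$, where $k\ne l$, $|\theta|\le2$ and $s\le r$. Its cost is at most
\begin{equation}\label{eq:strong}
CNr^{d/q}\eta^{-1}\le CN^{-2\kappa/q}\log^2N.
\end{equation}
Suppose one pair has its offset $\zeta$ in $Q_{2r}$ throughout the gate, and no other offset enters $Q_{3r}$. Then the gate adds $\theta\varphi_s(\zeta_l)$ to $\zeta_k$, by moving the $B$-particle of this pair, and moves nothing else.

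\smallskip
\emph{Step 1: a map with large derivative.} Let $\gamma=N^4/m^2$ and $L=\operatorname{diag}(\gamma^{-1},\gamma,1,\dots,1)$. For $a\in[\frac12,1]$,
\[
\begin{pmatrix}a&0\\0&1/a\end{pmatrix}=\begin{pmatrix}1&0\\1/a-1&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\a-1&1\end{pmatrix}\begin{pmatrix}1&-1/a\\0&1\end{pmatrix}.
\]
So $L$ is a composition of $n_0\le C\log N$ maps $\zeta\mapsto\zeta+\theta\zeta_le_k$ with $|\theta|\le2$. Replace each by $\zeta\mapsto\zeta+\theta\varphi_{\eta r}(\zeta_l)e_k$ and call the composition $F$. It is realised by $n_0$ strong shears and moves points by at most $2n_0\eta r=o(r)$.

Choose $a_0=a_0(d)$ such that $s_0:=N^{-a_0}\le3^{-n_0-1}\eta^2r$ for large $N$. Call $\zeta\in Q_r$ \emph{good} if
\begin{itemize}
\item at each stage of the computation of $F(\zeta)$, the argument of $\varphi_{\eta r}$ is at distance at least $2\eta^2r$ from $\eta r(\ZZ+\frac12)$;
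\item $\zeta=\zeta^0+\omega$ with $\zeta^0\in s_0\ZZ^d$ and $|\omega|_\infty\le(\frac12-2\eta)s_0$.
\end{itemize}
Shears preserve volume, so the good points fill a fraction $1-O(n_0\eta)=1-o(1)$ of $Q_r$. Each linear stage expands sup-distances by at most $3$. Hence, if $\zeta$ is good, $F$ is affine on $\zeta^0+Q_{2s_0}$ with linear part $L$.

\smallskip
\emph{Step 2: an isolated pair.} We require a pair $(y^*,x^*)\in B\times A$ with good offset $\zeta$ such that
\begin{itemize}
\item no other pair in $B\times A$ has its offset in $Q_{5r}$;
\item every other such pair containing $x^*$ or $y^*$ has $\max_{i\ge2}|u_i|>5r$.
\end{itemize}
The expected number of pairs with good offset is $(2^d+o(1))c_0$. Given one, the two conditions fail with probability at most
\[
(Nm)^2(10r)^d+2Nm(10r)^{d-1}\le10^dc_0+2\cdot10^{d-1}\sqrt{c_0},
\]
which is at most $1/2$ for a small $c_0=c_0(d)$. At most one pair qualifies, so one exists with probability at least $(2+o(1))c_0$.

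We also require that each of the $2+2J$ clouds has $Nm(1+O(m))$ particles. This has probability $1-o(1)$ because $Nm^3\to\infty$. We work on these events from now on. In Step~4, whenever a strong shear is running, all offsets in $B\times A$ will be within $o(r)$ of their initial values. So strong shears act only on $\zeta$.

\smallskip
\emph{Step 3: a commutator.} Let $U$ be a gate that moves only a cloud $\beta$, parallel to $e_2$, and does not involve the cloud $\alpha$. Let $we_2$ be the sum of the displacements it produces. Let $S$ be a gate $\alpha\leftarrow\beta$ equal to $-N^{-1}u_2e_1$ on $Q_5$, of cost $O(1/N)$. Run $S^{-1},U,S,U^{-1}$ in this order.

Cloud $\beta$ returns to its place. The gate $S$ moves each particle of $\alpha$ by $-N^{-2}(\sum u_2)e_1$, the sum being over $\beta$, and $U$ lowers this sum by $w$. So the net effect is a translation of $\alpha$ by $N^{-2}we_1$. We denote this sequence by $[U;\alpha]$.

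\smallskip
\emph{Step 4: contraction of $\omega$.} Suppose that currently $\zeta=\zeta^0+\omega$, with $|\omega|_\infty\le(\frac12-\eta)s_0$ and $|\omega_1|\le\sigma\le s_0$. We describe a \emph{round} that achieves $|\omega_1|\le m^{1/2}\sigma$ and leaves $\omega_2,\dots,\omega_d$ unchanged.

It uses two clouds $H,H'$ not used before. With $\ell=8\sigma/N^2$, they are uniform on the parts of their cubes where $x_1\in\ell\ZZ+[0,m\ell]$. These parts have volume at least $m$, so the densities are at most $1$.

Let $U$ be the strong shear that adds $\varphi_{s_0}(\zeta_1)=\omega_1$ to $\zeta_2$. Run $[U;H]$. This translates $H$ by $te_1$, where $t=\omega_1/N^2$ and $|t|\le\ell/8$.

Let $U'$ be a gate $H'\leftarrow H$ equal to $-N^{-1}\varphi_\ell(u_1)e_2$ on $Q_5$, of cost $O(N^{-1}\eta^{-1})$. Every offset in $H'\times H$ now has $u_1\in\ell\ZZ-t+[-m\ell,m\ell]$, so $\varphi_\ell(u_1)=-t+O(m\ell)$. The total displacement produced by $U'$ is therefore
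\[
w=\frac{|H|\,|H'|}{N^2}\big(t+O(m\ell)\big)=m^2\big(t+O(m\ell)\big).
\]
Hence $[U';A]$ translates $A$ by $\gamma^{-1}\omega'e_1$, where $\omega'=\omega_1+O(m\sigma)$.

Now run $F$, then $[U';A]$, then $F^{-1}$. By Step~1, $F(\zeta)-\gamma^{-1}\omega'e_1=F(\zeta-\omega'e_1)$. So $\omega_1$ is replaced by $\omega_1-\omega'=O(m\sigma)$, which completes the round.

Let $\eps=N^{-a_1}$, where $a_1=a_1(d,q)>a_0+5$ is fixed in Step~6, and let $J'=\lceil4a_1/\kappa\rceil$. Perform $J'$ rounds with $\sigma=s_0,m^{1/2}s_0,\dots$, reaching $|\omega_1|\le\eps^2$. Then do the following for $k=2,\dots,d$. Add $\varphi_{s_0}(\zeta_k)$ to $\zeta_1$, and subtract $\varphi_{s_0}(\zeta_1)$ from $\zeta_k$. These two strong shears map $(\omega_1,\omega_k)$ to $(\omega_1+\omega_k,-\omega_1)$, and $|\omega_1+\omega_k|\le(\frac12-\eta)s_0$. Then perform $J'$ further rounds.

After $J=dJ'$ rounds we have $|\omega|_\infty\le\eps^2$. We have used $O(\log N)$ strong shears and $O(1)$ other gates, so the cost so far is $o(1)$ by \eqref{eq:strong}.

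\smallskip
\emph{Step 5: moving the pair.} Let $V$ be a constant field or a linear field with zero diagonal. Take a gate $B\leftarrow A$ equal to $NV(u-\zeta')$ on $\zeta'+Q_{5\eps}$ for every $\zeta'\in s_0\ZZ^d\cap Q_{2r}$, and supported in the union of the cubes $\zeta'+Q_{10\eps}$. Extend it to an even kernel.

If $|\omega|_\infty\le5\eps$ and no other pair meets the support, then $x^*$ and $y^*$ have the same velocity. So $\omega$ stays constant and both particles move by $V(\omega)$. We call this a \emph{joint move}. We use it with $V=2ve_1$ and with $V(\omega)=\eps^{-1}P^{-1}\omega$, where $P$ is the matrix of a cyclic permutation of the $d$ coordinates. In both cases the cost is at most $Cs_0^{-d}Nv\eps^{d/q-1}$.

Perform the joint move by $2ve_1$. By the two conditions in Step~2, no other pair meets the support. Afterwards $x^*$ and $y^*$ are far from the rest of $A$ and $B$, and they stay so. Thus later joint moves also affect only this pair.

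\smallskip
\emph{Step 6: carrying $E$.} The offsets of the pairs $(y^*,x)$, $x\in E$, now lie in $2ve_1+Q_2$. Cut $2ve_1+Q_3$ into $6N^3$ slabs $R_j$, orthogonal to $e_2$, of thickness $N^{-3}$ and with centres $u^j$. No gate has involved $E$ so far. So, conditionally on the other particles, those of $E$ are still independent and uniform. With probability $1-O(1/N)$, no slab contains two of these offsets and none of them is within $2N^{-5}$ of the boundary of a slab. Assume this, and run the following five gates for each $j$ in turn.

\begin{enumerate}[label=(\alph*)]
\item A gate $B\leftarrow E$ supported in $R_j$ and equal to $-N\eps P(u-u^j)$ at distance at least $N^{-5}$ from $\partial R_j$. It costs $O(N^{11}\eps)$. If $R_j$ contains the offset $u$ of a particle $x$, then $y^*$ moves slightly and $\omega$ becomes $-\eps P(u-u^j)+O(\eps^2)$. If $R_j$ is empty, nothing moves.
\item The joint move with $V(\omega)=\eps^{-1}P^{-1}\omega$. In the first case the offset of $(y^*,x)$ becomes $u^j+O(\eps)$. In the second case the pair moves by $O(\eps)$.
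\item A gate $E\leftarrow B$ equal to $Nve_1$ on $-u^j+tve_1+Q_{C\eps}$ at time $t$, and supported in the concentric cube of twice the size. It costs $O(Nv\eps^{d/q-1})$. In the first case it translates $x$ by $ve_1$. It moves no other particle of $E$, because their second coordinates belong to other slabs.
\item The inverse of (b).
\item The inverse of (a), translated by $-ve_1$.
\end{enumerate}

The other particles of $B$ do not take part. Indeed their offsets from $E$ have $u_1\le2$, while (a), (c) and (e) only involve offsets in $B\times E$ with $u_1\ge v-4$. After (d), the offset of $(y^*,x)$ is what it was after (a), minus $ve_1$. So (e) exactly undoes (a). The net effect of the five gates is to translate $x$, if present, by $ve_1$, with all other particles back in place.

At the end all of $E$ has been translated. Steps 5 and 6 cost at most
\[
CN^3\big(N^{11}\eps+N^{a_0d+1}v\,\eps^{d/q-1}\big).
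\]
Since $d/q>1$, this is $o(1)$ for $a_1$ large enough. The required events have joint probability at least $(2+o(1))c_0\ge c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}.i]
Split the cubes other than that of $E$ into consecutive groups of $2+2J$, called levels. Put $N_0=4$. We construct the part $b^k$ of the kernel that runs in $I_k$ by induction on $k$. Let
\[
v_k=100+k+\sum_{j<k}\|b^j\|_{L^1_TL^\infty_x}.
\]
Apply Proposition~\ref{prop:demon} to level $k$ with $v=v_k$. Take $N=N_k>N_{k-1}$ so large that the cost is at most $2^{-k}$ and
\[
(2+2J)N_k^{-\kappa}\le2^{-k^2}/N_{k-1}.
\]
Give the remaining mass, which is at least $3/4$, to $E$. Then $\rho\le1$, all its moments are finite, and $b=\sum_kb^k\in L^1_TW^{1,q}_x$.

Consider the system of size $N_k$. With probability $1-o(1)$ as $k\to\infty$, at least half of the particles are in $E$ and the levels $j>k$ are empty. In that case nothing moves before $I_k$. During $I_k$, with probability at least $c_0-o(1)$, all of $E$ is translated by $v_ke_1$. Afterwards no particle travels further than $\sum_{j<k}\|b^j\|_{L^1_TL^\infty_x}$. So all particles of $E$ end outside $B(0,k)$.
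\end{proof}

\appendix
\section{Analytic lemmas}\label{app}

The maximal function $Mf(x)$ is the supremum of the averages of $|f|$ over balls centred at $x$. It is lower semicontinuous, and $M$ is bounded on $L^q_x$ for $q>1$.

\begin{lem}\label{lem:haj}
Let $1<q<\infty$ and let $f\in W^{1,q}_x$ be precisely represented. For all $x\ne y$:
\begin{enumerate}[label=\roman*.]
\item $|f(x)-f(y)|\le c_d|x-y|\,(MDf(x)+MDf(y))$;
\item if $d<s<q$, then $|f(x)-f(y)|\le\gamma(x)|x-y|$, where $\gamma=c_{d,s}(M|Df|^s)^{1/s}$ and $\|\gamma\|_q\le C\|Df\|_q$.
\end{enumerate}
\end{lem}

The first inequality is classical \cite{BH}. It holds at every pair of points because the averages of $f$ converge wherever $MDf$ is finite. The second is Morrey's inequality on $B(x,2|x-y|)$; see \cite[Lemma 5.1]{CC}.

\begin{lem}\label{lem:vol}
Let $S\subset\RR^n$ and $F:S\to\RR^n$ be Borel, with $\|F(x)-F(y)\|\ge c\|x-y\|$ for some norm and some $c>0$. Then $\int_Sf(F(x))\dd x\le c^{-n}\int_{\RR^n}f\dd x$ for all Borel $f\ge0$.
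\end{lem}

\begin{proof}
The inverse of $F$ is $c^{-1}$-Lipschitz on $F(S)$. It therefore expands the $n$-dimensional Hausdorff measure of the norm by at most $c^{-n}$. This measure is a multiple of Lebesgue measure.
\end{proof}

\begin{lem}\label{lem:cut}
Let $Q$ be a coordinate box of diameter $s$, let $\nu\le\min(s,1)$ and $k\ne l$, and let $f$ be smooth. There is a smooth divergence free field $K$, supported in $Q$ and equal to $f(u_l)e_k$ at the points of $Q$ at distance at least $\nu$ from $\partial Q$, such that
\[
\|K\|_{W^{1,q}_x}\le C|Q|^{1/q}\Big(\sup_Q|f'(u_l)|+s\nu^{-2}\sup_Q|f(u_l)|\Big).
\]
\end{lem}

\begin{proof}
Let $\chi$ be a cutoff for $Q$, equal to $1$ near those points, with $|D^j\chi|\le C\nu^{-j}$ for $j\le2$. Let $\psi$ be the primitive of $f$ that vanishes at the centre of $Q$. Take $\Psi=\chi(u)\psi(u_l)$ and $K=\partial_l\Psi\,e_k-\partial_k\Psi\,e_l$. The estimate follows from the product rule.
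\end{proof}

By summation, the lemma also applies to constant fields and to linear fields with zero diagonal.

\end{document}
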